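\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for restricted Egyptian fractions]{Short Proofs for Egyptian Fractions with Restricted Denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the representations of $1$ as a sum of distinct unit fractions with denominators greater than $1$. We give short, self-contained proofs of three theorems of Chen, Elsholtz and Jiang:\\
1) for every $k\ge4$, at least $(\sqrt2)^{(k+1)(k-4)}$ representations consist of $2k+1$ fractions with odd denominators;\\
2) if the denominators may involve only the primes $p_1,\dots,p_t$, then the possible lengths form a finite union of arithmetic progressions, along which the number of representations grows at least exponentially;\\
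3) such a representation exists exactly when $\prod_i p_i/(p_i-1)>2$.

The first follows, with a larger bound, from a single splitting identity. The other two are obtained without appeal to the theorems of Birch, Hegyv\'ari and Graham.
\end{abstract}

\maketitle

\section{Introduction}

The equation
\begin{equation}\label{eq:main}
\frac1{x_1}+\dots+\frac1{x_k}=1,\qquad 1<x_1<\dots<x_k,
\end{equation}
has been considered under many restrictions on the integers $x_i$ (see the survey \cite{BE}). Write $T_o(k)$ for the number of solutions in which every $x_i$ is odd; this forces $k$ to be odd. Such solutions go back to Sierpi\'nski \cite{Sierpinski}, and $T_o(9)=5$ (see \cite{Shiu}).

Chen, Elsholtz and Jiang \cite{CEJ} proved that
\[
T_o(2k+1)\ge(\sqrt2)^{(k+1)(k-4)}\qquad(k\ge4).
\]
They start from a solution with nine terms and repeatedly split the smallest fraction $1/n$ into three, keeping track of the number of divisors of $n$. Their splitting needs a divisor congruent to $1$ modulo $4$, and they count such divisors by Jacobi's two-square formula. Following Konyagin's work \cite{Konyagin} on the unrestricted equation, Elsholtz \cite{Elsholtz} obtained the much stronger estimate $T_o(k)\ge\exp(\exp(ck/\log k))$ for sufficiently large odd $k$. His proof is longer and uses primitive prime divisors and a theorem of van Albada and van Lint; a variant is sketched in \cite{BE}. For unrestricted denominators the lower bound $\exp(\exp(ck))$ is now known \cite{OpenAI,BvD}.

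A second restriction studied in \cite{CEJ} prescribes the prime factors. Fix distinct primes $p_1,\dots,p_t$, and let $S$ be the set of positive integers divisible by no other prime. Let $T_k$ count the solutions of \eqref{eq:main} in $S$, and put $K=\{k:T_k\ge1\}$. The exponential lower bound for $T_k$ in \cite{CEJ} rests on Hegyv\'ari's refinement \cite{Hegyvari} of Birch's theorem \cite{Birch} that, for coprime $p,q>1$, all large integers are sums of distinct integers $p^iq^j$ (see also \cite{FC}). The criterion for $K\ne\emptyset$ needs in addition Graham's theorem \cite{Graham} on sums of reciprocals.

This note simplifies the proofs of these results. For odd denominators we keep the induction of \cite{CEJ}, but use a splitting that works for \emph{every} divisor $1<a<n$ of $n$. Residue classes and sums of two squares then play no part. For prescribed primes we replace Graham's theorem by a greedy procedure whose remainders have bounded numerators, and we prove directly the weak form of Birch's theorem that removes these remainders. The only result we quote is the one-dimensional Kronecker theorem \cite[Chapter XXIII]{HW}: for irrational $\theta$, the fractional parts of $\theta,2\theta,3\theta,\dots$ are dense in $[0,1]$. It is not needed for odd denominators.

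\section{Statement of results}

The numbering agrees with that of \cite{CEJ}. Theorem \ref{thm1} improves the bound given there by a factor of order $4^k$. Empty products are equal to $1$.

\begin{theorem}\label{thm1}
Every integer $k\ge4$ satisfies
\[
T_o(2k+1)\ge\prod_{j=5}^{k}(2^j-2)\ge(\sqrt2)^{(k+1)(k-4)}.
\]
\end{theorem}

The other two theorems have the same content as in \cite{CEJ}.

\begin{theorem}\label{thm2}
(a) The set $K$ is a finite union of arithmetic progressions.

(b) For some $c>1$ and $k_0$, depending only on $p_1,\dots,p_t$, all $k\in K$ with $k>k_0$ satisfy
\[
c^k<T_k\le(\sqrt2)^{tk^2(1+o(1))}.
\]
\end{theorem}

The reciprocals of the elements of $S$ add up to $\prod_i p_i/(p_i-1)$. A solution of \eqref{eq:main} omits $1$ and infinitely many other elements of $S$. Hence it can exist only if
\begin{equation}\label{eq:cond}
\prod_{i=1}^t\frac{p_i}{p_i-1}>2,
\end{equation}
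and this inequality implies $t\ge2$.

\begin{theorem}\label{thm3}
Equation \eqref{eq:main} is solvable in $S$ for some $k$ if and only if \eqref{eq:cond} holds.
\end{theorem}

We do not treat the remaining results of \cite{CEJ}, namely an adaptation of Graham's theorem, used there to reach Theorem \ref{thm3}, and computer-assisted bounds for two particular sets of primes.

\section{Proof of Theorem \ref{thm1}}

The splitting below is the three-term analogue of the classical identity $\frac1n=\frac1{n+a}+\frac a{n(n+a)}$, which Konyagin \cite{Konyagin} used for counting. Splittings that come from fixed relations $a+b+c=d$ appear in \cite[Section 6]{CEJ}; here two of the summands are $1$ and $n$ itself.

\begin{proof}[Proof of Theorem \ref{thm1}]
Call a solution of \eqref{eq:main} in $2k+1$ odd integers \emph{good} if its largest denominator has at least $2^{k+1}$ divisors. For $k=4$ the known solution (see \cite{Shiu})
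\[
1=\frac13+\frac15+\frac17+\frac19+\frac1{11}+\frac1{15}+\frac1{21}+\frac1{135}+\frac1{10395}
\]
is good, as $10395=3^3\cdot5\cdot7\cdot11$ has $32$ divisors.

Let $n$ be the largest denominator of a good solution with $2k+1$ terms. Take any divisor $a$ of $n$ with $1<a<n$, put $s=n+a+1$, and substitute
\[
\frac1n=\frac1s+\frac1{sn/a}+\frac1{sn}.
\]
The new denominators are odd, and $n<s<sn/a<sn$. As $e$ runs over the divisors of $n$, the numbers $e$ and $se$ are distinct divisors of $sn$, because $s>n$. So the new solution is good. Its first $2k$ terms determine the old solution, and its next term determines $a$.

Thus passing from $k$ to $k+1$ multiplies the number of good solutions by at least $2^{k+1}-2$. This proves the first inequality. The second follows from $2^j-2\ge2^{j-2}$ and $\sum_{j=5}^k(j-2)=(k+1)(k-4)/2$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We begin with two lemmas, which also serve for Theorem \ref{thm3}. In both, $p$ and $q$ are distinct primes. We write $\Sigma A$ for the sum of the elements of a set $A$, and for integers $m\ge1$ we put
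\[
H_m=\{p^{mi}q^{mj}: i,j\in\Z,\ j\ge0\}\setminus\{1\}.
\]
The following pigeonhole argument, and its use to produce long progressions of subset sums, are due to Birch \cite{Birch}.

\begin{lemma}\label{lem:pigeon}
Each $H_m$ has disjoint finite subsets $A,B$ with $\Sigma A=\Sigma B+1$.
\end{lemma}

\begin{proof}
The $2^{n^2}$ subsets of $\{p^{mi}q^{mj}:0\le i,j<n\}$ have integer sums in $[0,(pq)^{mn})$. For large $n$, two different subsets $U,V$ therefore have the same sum. After deleting their common elements, they are disjoint and nonempty. Choose $g\in U\cup V$ with the least exponent of $q$, say $g\in V$, and take $A=g^{-1}U$ and $B=g^{-1}(V\setminus\{g\})$.
\end{proof}

The next statement is a weak form of the theorem in \cite{Hegyvari}. It has a short proof because negative exponents are allowed. The last step, clearing a denominator one prime power at a time, is a standard device for unit fractions (see for instance \cite{Martin}).

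\begin{lemma}\label{lem:rep}
Let $J\ge0$. Every positive integer $r$ is a finite sum of distinct numbers $p^iq^{-j}$ with $i,j\in\Z$ and $j\ge J$.
\end{lemma}

\begin{proof}
Let $Q$ be a set of $p-1$ powers of $q$, all greater than $1$ and congruent to $1$ modulo $p$. Put $D=\{e/p^i:e\in Q,\ i\ge1\}$. Then $C=\Sigma D$ is finite; fix an integer $L>C$.

The exponents of $q$ in $D$ are positive and bounded. So, for large $m$, the set $H_m$ avoids both $D$ and any given finite set. Applying Lemma \ref{lem:pigeon} $L$ times, we obtain finite sets $A_1,B_1,\dots,A_L,B_L\subset H_1$, disjoint from each other and from $D$, with $\Sigma A_l=\Sigma B_l+1$. Put $\alpha=\Sigma B_1+\dots+\Sigma B_L$. Then
\begin{equation}\label{eq:run}
\Sigma(A_1\cup\dots\cup A_l\cup B_{l+1}\cup\dots\cup B_L)=\alpha+l\qquad(0\le l\le L).
\end{equation}
Let $h$ be the largest exponent of $q$ in these sets and in $D$. Since $\log q/\log p$ is irrational, Kronecker's theorem shows that the numbers $p^uq^v$ with $u,v\in\Z$ and $v\ge h+J$ are dense in $(0,\infty)$. Choose one for which
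\[
C<y<L,\qquad\text{where } y=rp^uq^v-\alpha.
\]

The denominator of $y$ is a power of $p$. From any fraction $w/p^i$ with $w\in\Z$ and $i\ge1$ we can subtract at most $p-1$ distinct numbers $e/p^i$, $e\in Q$, so as to make the numerator divisible by $p$. Doing this for decreasing $i$, we find a finite set $D'\subset D$ such that $l=y-\Sigma D'$ is an integer. Clearly $0\le l\le L$. By \eqref{eq:run},
\[
rp^uq^v=(\alpha+l)+\Sigma D'
\]
is a sum of distinct numbers $p^iq^j$ with $j\le h$. Now divide by $p^uq^v$.
\end{proof}

We next use the composition of solutions from \cite{CEJ}, extended to rational denominators. A \emph{pattern} is a finite set of rationals greater than $1$ whose reciprocals add up to $1$. Thus $T_k$ counts the patterns of size $k$ contained in $S$. For patterns $X,Y$ put
\[
X*Y=(X\setminus\{\max X\})\cup(\max X)Y.
\]
This is a pattern of size $|X|+|Y|-1$, with least element $\min X$ and largest element $\max X\cdot\max Y$. Once $|X|$ is known, the smallest $|X|-1$ elements of $X*Y$ determine $X$, and the others then determine $Y$. Hence
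\begin{equation}\label{eq:super}
T_{k+l-1}\ge T_kT_l.
\end{equation}

\begin{lemma}\label{lem:two}
If $K\ne\emptyset$, then $T_l\ge2$ for some $l$.
\end{lemma}

\begin{proof}
Take a pattern $X\subset S$, a prime $p$ dividing $\max X$, another prime $q\in S$, and an integer $J$ with $q^J>\min X$. Lemma \ref{lem:rep} with $r=1$ gives a finite set $Y$ of numbers $p^{-i}q^j$, $j\ge J$, with reciprocal sum $1$. Neither $1$ nor $\min X$ has this form. So $Y$ is a pattern, and $X*Y\ne Y*X$ because their least elements differ.

Composing $X$ with itself often enough gives a pattern $Z\subset S$ whose largest element is divisible by so high a power of $p$ that $(\max Z)Y\subset S$. Then $Z*(X*Y)$ and $Z*(Y*X)$ are different patterns of the same size, both contained in $S$.
\end{proof}

The rest of this section follows \cite{CEJ}, where the estimate for $x_j$ is taken from \cite{Sandor}.

\begin{proof}[Proof of Theorem \ref{thm2}]
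We may suppose $K\ne\emptyset$. Take $l$ from Lemma \ref{lem:two} and put $m=l-1\ge1$. By \eqref{eq:super} we have $T_{k+m}\ge2T_k$ for every $k$. Hence, if $k_1,\dots,k_n$ are the least elements of $K$ in the residue classes modulo $m$ that it meets, then $K$ is the union of the progressions $k_i,k_i+m,k_i+2m,\dots$. This proves (a). With $k_0=2\max k_i$ we also get
\[
T_k\ge2^{(k-k_0/2)/m}>2^{k/(2m)}\qquad(k\in K,\ k>k_0),
\]
which is the lower bound in (b).

Finally, any solution of \eqref{eq:main} satisfies
\[
\frac1{x_1\cdots x_{j-1}}\le1-\sum_{i<j}\frac1{x_i}\le\frac k{x_j}\qquad(1\le j\le k).
\]
Writing $u_j=kx_1\cdots x_{j-1}$, we obtain $x_j\le u_j$ and $u_{j+1}\le u_j^2$, so that $x_j\le k^{2^{j-1}}$. Each of the $t$ exponents in $x_j\in S$ thus takes at most $1+2^{j-1}\log_2k\le2^j\log_2k$ values. Therefore
\[
T_k\le\prod_{j=1}^k(2^j\log_2k)^t=(\sqrt2)^{tk^2(1+o(1))}.\qedhere
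\]
\end{proof}

\section{Proof of Theorem \ref{thm3}}

The plan of first approximating and then representing the remainder exactly is also that of Graham \cite{Graham}. Here the approximation uses scaled copies of the divisors of a single number $N$, so that only finitely many numerators can occur in the remainder.

\begin{proof}[Proof of Theorem \ref{thm3}]
Necessity was shown in Section 2. Assume \eqref{eq:cond}. If $N$ is a sufficiently high power of $p_1\cdots p_t$, then its divisors $b_1<\dots<b_n$ greater than $1$ have reciprocal sum greater than $1$. Fix such an $N$, and consider identities
\begin{equation}\label{eq:state}
1=\sum_{x\in X}\frac1x+\frac r{sN},\qquad s\in S,\quad X\subset S\cap(1,s],\quad r\in\{0,1,\dots,N\}.
\end{equation}
We start with $s=1$, $X=\emptyset$ and $r=N$. Given \eqref{eq:state}, let $i$ be the least index with $N/b_1+\dots+N/b_i>r$; it exists by the choice of $N$. Then
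\[
s'=sb_i,\qquad X'=X\cup\{sb_1,\dots,sb_{i-1}\},\qquad r'=b_i\Bigl(r-\sum_{j<i}\frac N{b_j}\Bigr)
\]
satisfy \eqref{eq:state} as well, with $s'>s$ and $0\le r'<N$. Repeating this step, we obtain identities \eqref{eq:state} with $r<N$ and arbitrarily large $s\in S$. Some prime $p\in S$ therefore divides these values of $s$ to arbitrarily high powers. Let $q$ be another prime in $S$.

By Lemma \ref{lem:rep}, each $r\in\{0,1,\dots,N-1\}$ is the sum of a finite set $G_r$ of numbers $p^iq^{-j}$ with $j\ge0$, where $G_0=\emptyset$. Fix these finitely many sets. Then choose an identity \eqref{eq:state} with $r<N$ in which the exponent of $p$ in $s$ exceeds every exponent of $p$ occurring in them. It reads
\[
1=\sum_{x\in X}\frac1x+\sum_{g\in G_r}\frac1{sN/g}.
\]
The numbers $sN/g$ are distinct elements of $S$. Since $g\le r<N$, they exceed $s$, and so none of them lies in $X$. This is a solution of \eqref{eq:main} in $S$.
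\end{proof}

\end{document}
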